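# A short proof that truthful mechanisms cannot approximate maximin shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amanatidis, Birmpas and Markakis proved that no deterministic truthful mechanism for two additive players and $m\ge4$ goods guarantees more than half of the maximin share. The tight bound $1/\lfloor m/2\rfloor$ was later deduced from a characterization of all truthful two-player mechanisms. We prove the tight bound from the definitions in less than a page, with no characterization and no enumeration of allocations.

## 1. Introduction

Alice and Bob divide a set $M=\{1,\dots,m\}$ of goods. A *valuation* is a vector $v\in\mathbb R_{\ge0}^M$, extended to bundles by $v(S)=\sum_{j\in S}v(j)$. Its *maximin share* [4] is
$$\mu(v)=\max_{S\subseteq M}\min\{v(S),\,v(M\setminus S)\}.$$

A *mechanism* takes Alice's report $v$ and Bob's report $w$. It gives Alice a bundle $A(v,w)$ and gives Bob the rest, $B(v,w)=M\setminus A(v,w)$. Thus, as in [1, 2], mechanisms are deterministic, use no payments and allocate every good. A mechanism is *truthful* if, for all $v,v',w,w'$,
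$$v(A(v,w))\ge v(A(v',w))\qquad\text{and}\qquad w(B(v,w))\ge w(B(v,w')).$$
For $\rho\le1$, it is a *$\rho$-approximation* if, for all $v,w$,
$$v(A(v,w))\ge\rho\,\mu(v)\qquad\text{and}\qquad w(B(v,w))\ge\rho\,\mu(w).$$

**Theorem.** *Let $m\ge4$ and $\rho>1/\lfloor m/2\rfloor$. No truthful mechanism is a $\rho$-approximation.*

In particular, there is no truthful $(1/2+\varepsilon)$-approximation for any $m\ge4$ and $\varepsilon\in(0,1/2]$. This is the main theorem of [1].

### Previous results

- **The bound $1/2$** is due to Amanatidis, Birmpas and Markakis [1, Theorem 3.3]. It improved the bound $2/3$ implied by Markakis and Psomas [5]. The proof has two cases, according to whether four goods are always split evenly on a certain family of profiles. It follows six profiles in one case and nine in the other, eliminating the candidate allocations at each.
- **The tight bound $1/\lfloor m/2\rfloor$** is due to Amanatidis, Birmpas, Christodoulou and Markakis [2, Application 4.7]. They derive it from their theorem that every truthful mechanism is a picking-exchange mechanism [2, Theorem 3.6], whose proof they describe as "long and technical".
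- **Direct arguments for related statements** are also known. Babaioff and Frosh [3] give a short proof of the bound $2/3$ for the larger class of truthful-in-expectation mechanisms. It is tight for that class and does not give $1/2$. Tao and Yang [6, Theorem 3.1] use a variant of the notion of control from [2], together with a sequence of explicit profiles, to bound the manipulability of mechanisms that are approximately envy-free up to one good.

### What is new

The contribution is the proof, not the bound. Lemma 1 below is the one-good case of the Control Lemma of [2], and we include its short proof. The new step is Lemma 2: *if Bob cannot get a good, his value for it cannot affect the outcome.* Applying this twice replaces both the case analysis of [1] and the characterization of [2]. The argument treats all $m$ at once and uses no outside result.

## 2. The proof

Fix a truthful mechanism. Let $e_a$ be the valuation with value $1$ on good $a$ and $0$ elsewhere. The player who receives $a$ when both report $e_a$ is said to *control* $a$. Call a valuation $v$ *$a$-heavy* if $v(a)>v(M\setminus\{a\})$, and *tie-free* if it gives distinct bundles distinct values.

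**Lemma 1.** *A player who controls $a$ and reports an $a$-heavy valuation receives $a$, whatever the other player reports.*

*Proof.* Say Alice controls $a$. No report gets Bob the good $a$ against $e_a$, since otherwise he would lie at $(e_a,e_a)$. So Alice can always secure $a$ by reporting $e_a$. If her valuation is $a$-heavy, every bundle with $a$ beats every bundle without it, so the truth must also get her $a$. $\square$

Say that Alice *can win $\{a,b\}$ against $w$* if $\{a,b\}\subseteq A(v,w)$ for some $v$.

**Lemma 2.** *Let $a\ne b$. Suppose Alice controls $a$ and can win $\{a,b\}$ against a tie-free $w$. Then she can win $\{a,b\}$ against every $w'$ that differs from $w$ only on $a$.*

*Proof.* Let Alice report $u=2e_a+e_b$, and put $S=B(u,w)$ and $S'=B(u,w')$. Since she can win $\{a,b\}$ against $w$, truthfulness gives her both goods at $(u,w)$. Thus $a,b\notin S$. By Lemma 1, $a\notin S'$. Hence $w$ and $w'$ agree on $S$ and on $S'$, and truthfulness for Bob gives
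$$w(S)\ge w(S')=w'(S')\ge w'(S)=w(S).$$
As $w$ is tie-free, $S'=S$. So Alice receives $a$ and $b$ at $(u,w')$. $\square$

**Proof of the Theorem.** Put $q=\lfloor m/2\rfloor$, and suppose the mechanism is a $\rho$-approximation with $\rho q>1$. Name the players and goods so that Alice controls $1,\dots,k$, where $k\ge m/2$, and Bob controls the rest.

*Step 1: Alice wins two goods that she controls.* Let
$$w=(1,2,4,\dots,2^{m-1}),\qquad 
v=\begin{cases}(1,\dots,1)&\text{if }k=m,\\[2pt] (\underbrace{1,\dots,1}_{k},0,\dots,0,q)&\text{if }k<m.\end{cases}$$
In both cases $\mu(v)\ge q$, so Alice's bundle at $(v,w)$ is worth at least $\rho q>1$ to her. If $k<m$, Bob receives good $m$ by Lemma 1, because $w$ is $m$-heavy. In both cases, therefore, Alice receives two distinct goods $a,b\le k$.

*Step 2: she can win them however much Bob wants them.* Let $H$ be a power of two with $\rho H>w(M)$. Obtain $w'$ from $w$ by raising the value of $a$ to $H$. Obtain $w''$ from $w'$ by raising the value of $b$ to $H$. Each of $w$ and $w'$ consists of distinct powers of two, so both are tie-free.

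By Lemma 2, Alice can win $\{a,b\}$ against $w'$. By Lemma 2 with $a$ and $b$ exchanged, she can win $\{a,b\}$ against $w''$. When she does, Bob's bundle is worth at most $w(M)<\rho H$ to him. But separating $a$ from $b$ shows that $\mu(w'')\ge H$, a contradiction. $\blacksquare$

## 3. Remarks

The proof above does not depend on anything in this section.

**An example.** Let $m=4$ and $\rho>1/2$, and suppose Alice controls exactly goods $1$ and $2$. The proof shows that she receives both of them in every row below.

| Alice reports | Bob reports | Reason |
|---|---|---|
| $(1,1,0,2)$ | $(1,2,4,8)$ | Bob gets good 4, and Alice needs value above 1. |
| $(2,1,0,0)$ | $(1,2,4,8)$ | Otherwise Alice would make her previous report. |
| $(2,1,0,0)$ | $(32,2,4,8)$ | Bob cannot get good 1, so his value for it is irrelevant. |
| $(1,2,0,0)$ | $(32,2,4,8)$ | Otherwise Alice would make her previous report. |
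| $(1,2,0,0)$ | $(32,32,4,8)$ | Bob cannot get good 2, so his value for it is irrelevant. |

In the last row Bob gets at most $12$, while his maximin share is $36$.

**Few values suffice.** It is noted in [1] that the bound $1/2$ holds even when goods may take only a few values. Our proof keeps this feature. For $m=4$ we can always take $H=32$, so only the values $0,1,2,4,8,32$ occur, whatever $\varepsilon$ is. For $m>4$, add goods of value $0$.

**Zeros and ties are not needed.** In [2] all values are strictly positive. The Theorem holds even for mechanisms defined only on strictly positive, tie-free valuations. These are dense among all valuations, and the proof needs only the following substitutions.

1. In the definition of control and in Lemma 1, replace $e_a$ by a fixed $a$-heavy valuation in the domain. Only $a$-heaviness was used.
2. In Lemma 2, take any $a$-heavy $u$ in the domain with $u(b)>u(M\setminus\{a,b\})$. Every bundle containing both $a$ and $b$ still beats every bundle missing one of them.
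3. In Step 1, let Alice report a valuation $\tilde v$ in the domain sufficiently close to $v$. Since $\rho\mu(v)>1$ and $\mu$ is continuous, every bundle $T$ with $v(T)\le1$ has $\tilde v(T)<\rho\mu(\tilde v)$. So her bundle still has $v$-value above $1$.
4. In Step 2, raise the value of $b$ to $2H$ instead of $H$, so that $w''$ is also tie-free.

**Tightness** [1]. Give Alice her favourite good and Bob the rest. This mechanism is truthful. Every partition has a side with at most $\lfloor m/2\rfloor$ goods, so Alice gets at least $\mu(v)/\lfloor m/2\rfloor$. Every partition also has a side that avoids Alice's good, so Bob gets at least $\mu(w)$.

**Envy-freeness up to one good.** An allocation is *EF1* if each player values their own bundle at least as much as the other's, after at most one good is removed from the latter. Our argument also proves a second result that [2] derives from the characterization.

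**Corollary.** *For $m\ge5$, no truthful mechanism always returns an EF1 allocation.*

*Proof.* Define $q,k,v,w$ as in the proof of the Theorem. Now $q\ge2$ and $k\ge3$. Suppose Alice receives at most one of the goods $1,\dots,k$ at $(v,w)$. If $k=m$, Bob holds at least four goods that she values at $1$. If $k<m$, he holds at least two such goods and, by Lemma 1, also good $m$, which she values at $q$. Either way, her bundle is worth at most $1$ to her, and his is worth at least $2$ after any one good is removed. This violates EF1.

So Alice wins two goods $a,b$ that she controls. Apply Step 2 with any power of two $H>w(M)$. This gives a profile at which Alice holds two goods that Bob values at $H$ each, while he values his own bundle below $H$. This again violates EF1. $\square$
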